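\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Zigzags of fullerenes and flat cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Deza, Dutour and Fowler found nine fullerenes without railroads whose zigzags are all simple, and conjectured that there are no others.
We prove that there are only finitely many: such a fullerene has at most $36000$ vertices.
We also prove their conjecture that a cubic plane graph with a single zigzag has an odd number of edges of type I.
\end{abstract}

\maketitle

\section{Zigzags, railroads and fullerenes}

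Let $G$ be a finite simple cubic graph drawn on an oriented surface. A \emph{zigzag} of $G$ is a closed walk that turns
left and right alternately, considered up to starting point and direction. Together the zigzags run through every edge twice. A zigzag is \emph{simple} if it uses no edge twice,
and we call $G$ \emph{pure} if all its zigzags are simple. At the other extreme, $G$ is \emph{$z$-knotted} if it has only one zigzag.

A \emph{railroad} is a closed chain of hexagonal faces, possibly crossing itself, in which each hexagon meets its two neighbours along opposite edges.
A graph without railroads is \emph{tight}. A \emph{fullerene} is the graph of a simple $3$-polytope whose faces are pentagons and hexagons.
It has exactly $12$ pentagons.

Deza and Dutour \cite{DD} studied the zigzags of simple polyhedra whose faces are $a$-gons and hexagons, for $a=3,4,5$.
For $a=3$ all of them are pure \cite{GM} and infinitely many are tight. For $a=4$ they showed that the cube and the truncated octahedron are the only tight pure ones.
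Fullerenes are harder, because two simple zigzags of a fullerene can meet arbitrarily often. A computer search led to the following conjecture.

\begin{conjecture}[Deza, Dutour, Fowler \cite{DDF}, see also \cite{DD,DDS}]\label{nine}
There are exactly nine tight pure fullerenes. The largest has $140$ vertices.
\end{conjecture}

As far as we know, it was not known whether their number is finite. Our main result settles this.

\begin{theorem}\label{main}
A tight pure fullerene has at most $36000$ vertices. In particular there are only finitely many of them.
\end{theorem}

This reduces conjecture \ref{nine} to a finite problem but does not prove it, since the bound is far beyond the reach of exhaustive enumeration.

A second conjecture concerns $z$-knotted graphs. Once the zigzags are oriented, an edge has \emph{type I} if its two traversals have opposite directions and
\emph{type II} otherwise \cite{GM}. It was conjectured in \cite{DDF} (see \cite[\S 2]{DD}) that every $z$-knotted cubic plane graph has an odd number of edges of type I.
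We prove this conjecture in a more general form.

\begin{theorem}\label{parity}
Let $G$ be a cubic graph on an oriented surface. For every orientation of its zigzags, the number of edges of type I has the same parity as the number of zigzags.
\end{theorem}

The proof of theorem \ref{main} uses the flat metric on the dual triangulation, as in Thurston \cite{Thurston}.
Protasov \cite{Protasov} and Akopyan and Petrunin \cite{AP} showed that a convex surface with arbitrarily long simple closed geodesics is an isosceles tetrahedron,
that is, the quotient of a flat torus by a half-turn. We prove a quantitative statement of this kind for a single long simple zigzag.
The torus then provides a tall flat cylinder in the fullerene, and we show that such a cylinder forces either a railroad or a zigzag that crosses itself.

Section \ref{secparity} contains the proof of theorem \ref{parity} and is independent of the rest. In section \ref{secflat} we introduce the flat metric
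and bound the heights of cylinders. In section \ref{secmain} we prove theorem \ref{main}. The last section has examples that show the role of the hypotheses.

\section{Edges of type I}\label{secparity}

We reconnect the zigzags at the edges of type I and keep track of a sign. This is the familiar smoothing of crossings in the medial graph;
for its background in the theory of zigzags see \cite{Shank}.

\begin{proof}[Proof of theorem \ref{parity}]
Suppose that $G$ has $n$ vertices, $k$ zigzags and $\alpha$ edges of type I. Call a pair of distinct edges at a vertex a \emph{turn}.
There are $3n$ turns and the zigzags pass through each of them once. Let $\sigma$ be the permutation that sends a turn to the next turn
on its oriented zigzag. It has $k$ cycles and $n$ is even, so
\[
\sgn\sigma=(-1)^{3n-k}=(-1)^k.
\]
For an edge $e$ let $\tau_e$ exchange the two turns that are followed by a traversal of $e$. These transpositions are disjoint. Put
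\[
\rho=\sigma\circ\prod_{e\text{ of type I}}\tau_e .
\]
It suffices to show that $\rho$ is even. If a turn is followed by an edge of type II, then $\rho$ agrees with $\sigma$ on it.
If it is followed by an edge $e$ of type I, then $\rho$ sends it to the other turn at the same vertex that contains $e$.

Every vertex is entered three times and left three times. So either its three edges have type I, or it has one incoming edge of type II,
one outgoing edge of type II and one edge of type I. In the first case $\rho$ permutes the three turns at the vertex without fixed points,
so it acts on them as a $3$-cycle, which is even.

The remaining vertices lie on disjoint oriented cycles of edges of type II. Let $C$ be such a cycle and $m$ its length.
It has two sides because the surface is oriented. Consider a vertex of $C$ with incoming edge $a$, outgoing edge $b$ and third edge $e$.
The turn $ab$ lies on one side of $C$. The turns $ae$ and $eb$ lie on the other side, and $\rho(ae)=eb$.
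So an orbit of $\rho$ keeps its side while it passes a vertex of $C$. By the definition of a zigzag, it changes side along each edge of $C$.
The $3m$ turns along $C$ therefore form one orbit if $m$ is odd and two orbits if $m$ is even. In both cases $\rho$ acts on them by an even permutation.
\end{proof}

\section{Fullerenes as flat surfaces}\label{secflat}

\subsection{Bands and their corners}

Let $G$ be a fullerene with $n$ vertices. Its dual is a triangulation of the sphere with $n$ triangles.
We make each triangle equilateral with side $1$ and obtain a surface $S$ of area $\frac{\sqrt3}{4}n$.
From now on, vertices and edges are those of this triangulation. The surface is flat except at the $12$ vertices of degree $5$,
which are \emph{cone points} of angle $5\pi/3$. For a disc in $S$ bounded by geodesic segments, with interior angles $\theta_i$ and with $\nu$ cone points in its interior,
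the Gauss--Bonnet formula reads
\begin{equation}\label{GB}
\nu\frac{\pi}{3}+\sum_i(\pi-\theta_i)=2\pi .
\end{equation}

An edge path is \emph{straight} if at each of its inner vertices there are three triangles on either side. Railroads correspond to closed straight paths.

A zigzag of $G$ corresponds to a cyclic sequence of triangles, which we call its \emph{band}. The band is a flat cylinder of height $\sqrt3/2$ mapped into $S$.
Its \emph{core} is the closed geodesic at half height, which crosses each triangle of the band by joining the midpoints of two sides.
Each triangle has three such segments, each of length $1/2$, so the cores have total length $3n/2$.
Two passages through a vertex of a cubic graph share an edge. Hence a zigzag is simple if and only if its band passes through no triangle twice.

The two boundary circles of a band are its \emph{rims}. They are closed edge paths with three triangles on the side of the band at every vertex.
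Conversely, an edge path with three triangles on its left at each inner vertex is part of a rim, and these triangles belong to the band. The same holds with right in place of left.
A \emph{corner} is a passage of a rim through a cone point. It is determined by three consecutive triangles at that point, so there are $60$ corners in total.

A \emph{lattice geodesic} is a geodesic that is parallel to a side in every triangle it crosses, and which we stop if it reaches a cone point.
It either follows a straight path or runs inside a band, parallel to the core. If it never reaches a cone point it is closed.
If $G$ is pure, a lattice geodesic inside a band does not cross itself.

\begin{lemma}\label{long}
If $G$ is tight and pure, then some core has length $\ell\ge n/10$.
\end{lemma}
\begin{proof}
We show that every rim has at least two corners. There are then at most $30$ rims and at most $15$ cores, which proves the lemma.

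A rim without corners is a closed straight path, which tightness excludes. Suppose a rim has exactly one corner, at $p$, and that its band lies on the left.
The rim is a straight path from $p$ to $p$. Number the edges at $p$ cyclically $e_0,\dots,e_4$, so that the path starts with $e_0$ and ends with $e_3$, and $e_4$ lies on its right.

Consider the band on the right of this straight path. At the start of the path it crosses the triangle between $e_4$ and $e_0$ parallel to $e_0$.
At the end of the path it runs through the three triangles between $e_3$, $e_4$, $e_0$ and $e_1$. There it crosses the triangle between $e_4$ and $e_0$
parallel to the side opposite $p$. So it passes through this triangle twice, contradicting purity.
\end{proof}

\subsection{Flat cylinders}

By a \emph{cylinder in $S$} of circumference $c$ and height $t$ we mean a local isometry from $\R/c\mathbb Z\times(0,t)$ to the complement of the cone points.
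It need not be injective.

\begin{proposition}\label{cylinder}
If $G$ is tight and pure, then every cylinder in $S$ satisfies
\[
t\le\max\Big(\frac{\sqrt3}{2},\ \frac{c}{2\sqrt3}\Big).
\]
\end{proposition}
\begin{proof}
Pull the triangulation back to the cylinder. Its edges have three constant directions.
If one of them is horizontal, the horizontal edges form circles at distance $\sqrt3/2$ from each other. Such a circle would give a closed straight path in $S$,
so $t\le\sqrt3/2$.

Now suppose that no edge is horizontal. Extend the cylinder upwards and downwards for as long as it meets no cone point.
This cannot go on forever in both directions, because a connected surface that receives a local isometry from a complete surface is itself complete.
So we may assume that a point of the bottom circle maps to a cone point $q$.

The cylinder occupies an angle $\pi$ at $q$. Three edges leave $q$ into it, at angles $\phi$, $\phi+\frac\pi3$ and $\phi+\frac{2\pi}3$ with the horizontal,
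where $0<\phi<\frac\pi3$. Extend the first and the third to straight paths $s_1$ and $s_2$. They wind around the cylinder in opposite senses. In the universal cover,
their horizontal distance at height $y$ is
\[
y\Big(\cot\phi+\cot\big(\tfrac\pi3-\phi\big)\Big)\ \ge\ 2y\cot\tfrac\pi6\ =\ 2\sqrt3\,y .
\]
So if $t>c/(2\sqrt3)$, the two paths cross inside the cylinder. They are edge paths, so they cross at a vertex $v$, which has degree $6$.

At $q$ the paths $s_1$ and $s_2$ are separated by two triangles on one side and by three on the other.
The path that runs backwards along $s_1$ and then along $s_2$ is therefore part of a rim. The band of this rim contains the three triangles at $v$
on one side of $s_1$, and crosses them parallel to $s_1$. It also contains the three triangles at $v$ on one side of $s_2$, and crosses them parallel to $s_2$.
Since $s_1$ and $s_2$ are transversal, the two triples have a triangle in common. The band passes through it twice, contradicting purity.
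\end{proof}

\subsection{Polygons with two cone points}

The next lemma is a weak triangle inequality. Its proof uses the merging of cone points, which goes back to Alexandrov \cite{Alexandrov}.

\begin{lemma}\label{polygon}
Let $R$ be a disc bounded by geodesic segments, with all interior angles less than $\pi$. Suppose $R$ is flat except for at most two interior cone points of angle $5\pi/3$.
If one side has length $b$ and the other sides have total length $d$, then $b\le 2d$.
\end{lemma}
\begin{proof}
If there are two cone points, join them by a shortest path. It lies in the interior of $R$ because the boundary is convex.
Take two copies of a Euclidean triangle with this path as base and with base angles $\pi/6$, and glue them along their other two sides.
Cut $R$ open along the path and insert this piece. The two cone points become flat, one new cone point of angle $4\pi/3$ appears, and the boundary is unchanged.

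So in all cases we may assume that $R$ is flat outside one interior point $o$, where the total angle is at least $4\pi/3$.
Every point of $R$ is joined to $o$ by a geodesic segment. This segment is unique, since by Gauss--Bonnet a flat disc cannot be bounded by one or two geodesic segments.
Thus $R$ is the union of Euclidean triangles with apex $o$ over its sides.

Let $r_1$ and $r_2$ be the distances from $o$ to the ends of the given side. This side subtends an angle less than $\pi$ at $o$, so the rest of the boundary subtends an angle greater than $\pi/3$.
Rescale the angular coordinate so that the latter angle becomes $\pi/3$. This does not increase lengths, and therefore
\[
d\ \ge\ \sqrt{r_1^2+r_2^2-r_1r_2}\ \ge\ \frac{r_1+r_2}{2}\ \ge\ \frac b2 .\qedhere
\]
\end{proof}

\section{Tight pure fullerenes}\label{secmain}

In this section $G$ is a tight pure fullerene with $n$ vertices, and $Z$ is a core of length $\ell\ge n/10$, as in lemma \ref{long}.
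We assume that
\begin{equation}\label{assume}
\ell>3600
\end{equation}
and derive a contradiction. The curve $Z$ is a simple closed geodesic. It cuts $S$ into two discs $D$ and $D^*$, and by \eqref{GB} each of them contains six cone points.

\subsection{From zigzag to parallelogram}

We first show that each disc is a long thin parallelogram with a short cap at either end.

\begin{proposition}\label{strip}
The disc $D$ contains an embedded Euclidean parallelogram $\Pi$, with angles $\pi/3$ and $2\pi/3$ and without cone points in its interior, such that
\begin{enumerate}
\item two opposite sides of $\Pi$ lie on $Z$;
\item the other two sides have integer length $d$, with $1\le d\le 10$;
\item the two arcs of $Z$ outside $\Pi$ each have length at most $2d$.
\end{enumerate}
The same holds for $D^*$.
\end{proposition}
\begin{proof}
\emph{Finding a short chord.}
Orient $Z$. From each point $x\in Z$ send a geodesic into $D$ at angle $\pi/3$ with the direction of $Z$. It is a lattice geodesic, so it reaches a cone point or returns to $Z$.
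If it reaches a cone point first, it arrives along one of the $30$ edge ends at the cone points of $D$, and this edge end determines $x$.
So, apart from at most $30$ points $x$, we obtain a chord $\gamma_x$ of $D$. Let $d(x)$ be its length.

A point of $\gamma_x$ together with the direction of travel determines $x$, and there are six lattice directions at a point.
The chords therefore cover $D$ at most six times, which gives
\[
\frac{\sqrt3}{2}\int_Z d(x)\,dx\le 6\cdot\frac{\sqrt3}{4}\,n ,\qquad\text{so}\qquad \int_Z d(x)\,dx\le 3n\le 30\ell .
\]
Hence $d(x)\le60$ on a subset of $Z$ of length at least $\ell/2$. By \eqref{assume} this is more than $1800$.

The exceptional points cut $Z$ into at most $30$ intervals. On each interval the chord moves parallel to itself.
If we unfold the triangles along it into the plane, its ends move on two lines. Either these lines are parallel and $d(x)$ is constant,
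or they form an equilateral triangle with the chord and $d(x)$ has slope $\pm1$. An interval of the second kind meets the set where $d(x)\le 60$ in length at most $60$.
Since $30\cdot 60=1800$, there is an interval of the first kind on which the chords have length $d\le60$.

The two parallel lines are midlines of rows of the triangular lattice, so their distance is a multiple of $\sqrt3/2$ and $d$ is a positive integer.
Choose a chord $\gamma$ in this interval that does not follow edges. It lies inside a band, so it is an embedded arc.
It cuts $D$ into two bigons with angles $\pi/3$ and $2\pi/3$. By \eqref{GB} each of them contains three cone points.

\emph{Sweeping out the parallelogram.}
Move $\gamma$ parallel to itself into one of the bigons, keeping its ends on $Z$. Stop at the first moment when it meets a cone point,
meets itself, or has an interior point on $Z$. This moment exists because the swept area grows linearly. Let $\gamma'$ be the final position.
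We claim that only the first alternative can occur.

At an interior point of $\gamma'$ the swept region occupies an angle $\pi$. If such a point lay on $Z$, then $\gamma'$ would be tangent to $Z$ there.
It would then follow $Z$ up to its end, where it is transversal to $Z$, which is absurd.
If $\gamma'$ met itself at an interior point, the two swept half-discs would fill a neighbourhood of that point. The point would be flat, and the two branches
would coincide with opposite directions. Following them towards each other we would arrive at a point of total angle $\pi$, and $S$ has no such point.
The same happens if the two ends of $\gamma'$ meet, because the swept angles at the ends add up to $\pi$. This proves the claim.

So $\gamma'$ is an embedded arc of length $d$ through at least one cone point. The part of the bigon that has not been swept is a polygon bounded by $\gamma'$ and an arc of $Z$.
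Its angles are $\pi/3$ and $2\pi/3$ at the ends of $\gamma'$, and $2\pi/3$ at the cone points on $\gamma'$. It has at most two interior cone points.
By lemma \ref{polygon} the arc of $Z$ has length at most $2d$.

Do the same in the other bigon, and let $\Pi$ be the union of the two swept regions. It remains to improve the bound on $d$.
The two sides of $\Pi$ on $Z$ have total length at least $\ell-4d\ge\ell-240$, which is more than $\frac{14}{15}\ell$ by \eqref{assume}. Comparing the areas of $\Pi$ and $S$ we get
\[
\tfrac{14}{15}\,\ell\, d< n\le 10\ell .
\]
So $d<11$, and $d\le10$ because $d$ is an integer.
\end{proof}

\subsection{From parallelograms to cylinder}

We now complete the two parallelograms to a flat torus and follow its shortest closed geodesic.

\begin{proof}[Proof of theorem \ref{main}]
Assume \eqref{assume}. Let $\Pi\subset D$ and $\Pi^*\subset D^*$ be the parallelograms of proposition \ref{strip}, with transversal sides $d$ and $d^*$.
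We may suppose that $d^*\le d$. Their heights are $w=\frac{\sqrt3}2d$ and $w^*=\frac{\sqrt3}2d^*$.

Identify the horizontal axis of $\R^2$ with the universal cover of $Z$. Above every lift of either side of $\Pi$ on $Z$, attach a copy of $\Pi$.
These copies lie in the strip $0\le y\le w$ and are translates of each other. Consecutive copies are separated by closed parallelograms, which we call \emph{gaps}.
The bases of the gaps are the lifts of the two arcs of $Z$ outside $\Pi$, and the centres of the gaps are spaced $\ell/2$ apart.
The half-turn about the centre of a gap exchanges the two neighbouring copies and is compatible with their maps to $\Pi$.
The quotient of the strip by these half-turns is a disc with boundary $Z$. It contains $\Pi$, attached to $Z$ in the same way as in $D$.

Do the same with $\Pi^*$ in the strip $-w^*\le y\le0$. Let $\Gamma$ be the group generated by the half-turns about the centres of the gaps in both strips.
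The images of the two strips under $\Gamma$ tile the plane, and $\R^2/\Gamma$ is the union of the two quotient discs along $Z$.
We also call the $\Gamma$-images of gaps gaps. The complement $\Omega\subset\R^2$ of all gaps then has a $\Gamma$-invariant local isometry to $S$, with image in $\Pi\cup\Pi^*$, that misses the cone points.

The translations in $\Gamma$ form a lattice $\Lambda$, generated by $(\ell,0)$ and a vector of height $w+w^*$. Its covolume is
\[
V=\ell(w+w^*)\ge\tfrac{\sqrt3}{2}\,\ell\, d .
\]
The centres of the gaps form a translate of $\frac12\Lambda$. A gap has an angle $\pi/3$ and sides of length at most $d$ and $2d$.
So its diagonals have length at most $r=\sqrt7\,d$, and it lies within distance $r/2$ of its centre.

Let $u$ be a shortest nonzero vector of $\Lambda$. The lines parallel to $u$ through the centres of the gaps are spaced $H=V/(2|u|)$ apart.
Hermite's inequality $|u|^2\le\frac2{\sqrt3}V$ gives
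\begin{equation}\label{hermite}
|u|\le\tfrac4{\sqrt3}H\qquad\text{and}\qquad V=2H|u|\le\tfrac8{\sqrt3}H^2 .
\end{equation}

We claim that $H\le 3r$. We may assume $H>r$. Between two consecutive lines there is then an open strip of width $H-r$ contained in $\Omega$.
Dividing by the translation $u$ we get a cylinder in $S$ of circumference $|u|$ and height $H-r$. By proposition \ref{cylinder} and \eqref{hermite},
\[
H-r\le\max\Big(\frac{\sqrt3}2,\ \frac{2H}3\Big).
\]
Since $r\ge\sqrt7$, the claim follows in both cases. We conclude that
\[
\tfrac{\sqrt3}2\,\ell\, d\ \le\ V\ \le\ \tfrac8{\sqrt3}\cdot9\cdot7d^2 ,
\]
so $\ell\le336d\le3360$. This contradicts \eqref{assume}. Hence $\ell\le3600$ and $n\le10\ell\le36000$.
\end{proof}

\section{Examples: the role of the hypotheses}

\begin{example}[Subdivided icosahedra]
Divide each face of the icosahedron into $m^2$ equilateral triangles. The dual graph is a fullerene with $20m^2$ vertices.
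Each of its bands lies inside one of the six bands of the icosahedron, and these are embedded, so the fullerene is pure.
For $m\ge2$ it has railroads. Theorem \ref{main} therefore fails without tightness.
\end{example}

\begin{example}[Triangles instead of pentagons]
For a simple polyhedron with four triangles and otherwise hexagons, the surface $S$ is itself the quotient of a flat torus by a half-turn.
There are infinitely many tight pure polyhedra of this kind \cite{GM,DD}. The step that fails is proposition \ref{cylinder}.
At a vertex of degree $3$ a rim returns along the edge on which it arrived, so its two branches do not separate.
\end{example}

\begin{example}[Prisms and bipyramids]
For odd $m$ the $m$-gonal prism is $z$-knotted and has $m$ edges of type I, in agreement with theorem \ref{parity}.
The triangular bipyramid is also $z$-knotted but has six edges of type I \cite{DD}. So theorem \ref{parity} does not extend to graphs that are not cubic.
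\end{example}

\end{document}
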